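\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{setup}{Setup}
\newtheorem{remark}[thm]{Remark}
\newtheorem{exmpl}[thm]{Example}

\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hh}{H}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\coker}{coker}
\newcommand{\HOM}{\mathcal{H}om}
\newcommand{\Zg}{\mathrm{Zg}}
\newcommand{\Zo}{\mathrm{Zg}^{\circ}}
\newcommand{\Pk}{\mathbb P^1_k}
\newcommand{\Z}{\mathbb Z}
\newcommand{\DX}{\mathcal D_X}
\newcommand{\W}{\mathsf W}
\newcommand{\LL}{\mathsf L}
\newcommand{\RR}{\mathsf R}
\let\mc\mathcal

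\begin{document}
\title{Purity for sheaves over chains of projective lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over any chain of projective lines over a field, possibly with embedded points at its ends, we classify the indecomposable pure-injective quasicoherent sheaves which are not geometrically pure-injective, and we determine the Ziegler topology on them. The case of one line is due to Prest and Sl\'avik. Over an algebraically closed field, the chains are exactly the connected proper schemes of positive dimension for which this part of the Ziegler spectrum is a $T_1$ space. For all other such schemes, except the smooth or nodal plane cubics and the cycles of lines, it contains the Ziegler spectrum of the free algebra on two generators.
\end{abstract}

\maketitle

Quasicoherent sheaves on a scheme $X$ carry two notions of purity. The \emph{categorical} one (c-purity) is tested by maps from finitely presented sheaves, and the \emph{geometric} one (g-purity) is tested on affine open sets; see \cite{EEO,PS}. Prest and Sl\'avik proved that, for $X$ quasicompact and quasiseparated, the indecomposable g-pure-injectives are direct images from affine open sets and form a closed subset of the Ziegler spectrum \cite[Corollary 4.7, Theorem 4.8]{PS}. Their description is therefore a question about commutative rings. The global question is to describe the open complement, which we denote by $\Zo(X)$.

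For the projective line, $\Zo(X)$ is the discrete set of line bundles \cite[Theorem 5.5, Proposition 5.6]{PS}; see also \cite[Proposition 4.4.1]{KS}. Kussin and Laking \cite{KL} extended this list of points to domestic weighted regular curves. They also found the points of slope $\infty$ on all regular projective curves, and those of rational slope on the tubular and elliptic ones. In all these results the category of sheaves is hereditary.

Here we allow singularities, nilpotents and arbitrary dimension. For a chain of projective lines we give a complete description of $\Zo(X)$ as a space of finite and infinite words (Theorem \ref{main}). Unless $X=\Pk$ there are continuum many points, of which only countably many are coherent. We then treat all other connected proper schemes over an algebraically closed field (Theorem \ref{trichotomy}). It turns out that $\Zo(X)$ is $T_1$ only for chains, and that it consists of coherent sheaves only for $\Pk$ (Corollary \ref{sharp}). We do not classify the geometric points at a node, nor do we determine which geometric points lie in the closure of a given subset of $\Zo(X)$.

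The analogous division of reduced curves into classes is due to Drozd and Greuel \cite{DG} for vector bundles, and to Burban and Drozd \cite{BD} for coherent sheaves. In particular, the coherent sheaves on reduced chains are classified in \cite{BD}. We derive that classification again in Section \ref{sec-coh}, because we need the morphisms and the embedded points as well. The order on words goes back to Gelfand and Ponomarev \cite{GP}. The passage to pure-injectives is related to the work of Prest and Puninski \cite{PP}, who use a distributive lattice generated by two chains to classify one-directed modules over string algebras.

\begin{setup}
We fix a field $k$. Except in Proposition \ref{H1}, $X$ is a proper scheme over $k$. As in \cite{PS}, $\DX$ is the definable subcategory of $\QCoh(X)$ generated by the g-pure-injectives. By \cite[Proposition 4.11]{PS}, $\Zo(X)$ consists of the points of $\Zg(\QCoh(X))$ which are not in $\DX$.
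\end{setup}

A \emph{coherent functor} is the cokernel of a map $\Hom(\mc F',-)\to\Hom(\mc F,-)$ of functors on $\QCoh(X)$, where $\mc F$ and $\mc F'$ are coherent. These functors form an abelian category, with kernels and cokernels computed objectwise. We use the following standard facts; see \cite{P}, and \cite{CB1,He} for the categorical setting.
\begin{enumerate}
\item[(Z1)] The sets $(\Psi)=\{\mc N:\Psi(\mc N)\neq0\}$, for $\Psi$ coherent, are quasicompact and form a basis of the Ziegler topology.
\item[(Z2)] If $\mc N$ is c-pure-injective and $a\in\Psi(\mc N)$, there is a minimal direct summand $\mc H$ of $\mc N$ with $a\in\Psi(\mc H)$, the \emph{hull} of $a$. Up to isomorphism it depends only on the set of coherent $\Theta\subseteq\Psi$ with $a\in\Theta(\mc N)$.
\item[(Z3)] A point lies in the closure of a set $\Sigma$ if and only if it is a direct summand of a reduced product of members of $\Sigma$. The same holds for modules.
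\end{enumerate}

Since $X$ is proper, coherent sheaves have finite-dimensional Hom spaces and are therefore c-pure-injective \cite[(3.5)]{CB1}. The indecomposable ones are dense in the Ziegler spectrum, because a non-zero coherent functor is non-zero on one of them. They are closed points, because a reduced power of a coherent sheaf $\mc F$ has the form $V\otimes_k\mc F$.

\section{Relation between purity and cohomology}

The first cohomology vanishes on $\DX$ by \cite[Lemma 4.15]{PS}. We begin with a converse.

\begin{prop}\label{H1}
Let $X$ be any quasicompact and quasiseparated scheme. A quasicoherent sheaf $\mc M$ lies in $\DX$ if and only if $\Hh^1(X,\HOM(\mc F,\mc M))=0$ for every finitely presented $\mc F$.
\end{prop}
\begin{proof}
This group classifies the locally split extensions of $\mc F$ by $\mc M$. As $\mc F$ is finitely presented, these are exactly the g-pure extensions. If $\mc M\in\DX$, they are c-pure by \cite[Proposition 4.11]{PS}, so they split.

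Conversely, take a finite affine open cover and the g-pure embedding $\mc M\to\bigoplus\iota_{U_i,*}(\mc M|_{U_i})$, with cokernel $\mc Q$. The pullback of this extension along any map $\mc F\to\mc Q$ is g-pure, hence split. So the embedding is c-pure, and $\mc M\in\DX$ by \cite[Proposition 4.14]{PS}.
\end{proof}

The next statement extends the Hom criterion of \cite[Proposition 5.7]{PS} to singular curves.

\begin{cor}\label{curves}
Let $\mc M\in\QCoh(X)$.
\begin{enumerate}
\item If $\mc M$ is supported on finitely many closed points, then $\mc M\in\DX$.
\item If $\mc M$ is a sheaf on a one-dimensional closed subscheme $Y$, and has a coherent quotient with one-dimensional support, then $\mc M\notin\DX$.
\item If $X$ is a generically reduced curve and $\mc M\notin\DX$, then $\mc M$ has a non-zero map to a line bundle on a reduced irreducible component of $X$.
\end{enumerate}
\end{cor}
\begin{proof}
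(1) is immediate from Proposition \ref{H1}.

(2) Let $\mc G$ be the quotient. For a sufficiently ample line bundle $\mc L$ on $Y$ we have $\chi(\mc G\otimes\mc L^{-1})<0$. Since $\Hh^1(Y,-)$ is right exact, $\Hh^1(X,\HOM(\mc L,\mc M))\neq0$.

(3) Take $\mc F$ coherent with $\Hh^1(X,\HOM(\mc F,\mc M))\ne0$. The map $\mc F^\vee\otimes\mc M\to\HOM(\mc F,\mc M)$ is an isomorphism outside finitely many closed points, so it is surjective on $\Hh^1$. As $\mc F^\vee$ is a quotient of a sum of line bundles, $\Hh^1(X,\mc L\otimes\mc M)\neq0$ for some line bundle $\mc L$.

If $\omega$ is the dualizing sheaf and $V$ is a vector space, then
\begin{equation}\label{duality}
\Hom(-,V\otimes_k\omega)\cong\Hom_k(\Hh^1(X,-),V)
\end{equation}
on coherent sheaves, and hence on their direct limits. So there is a map $\mc L\otimes\mc M\to\omega$ which is non-zero on $\Hh^1$. Its image is coherent and has positive rank on some component, so it maps non-trivially to a line bundle on that component.
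\end{proof}

\section{Coherent sheaves over a chain}\label{sec-coh}

\begin{defn}
Let $n,\alpha,\beta\geq1$. Put $U_i=\Spec k[x,y]/(xy)$ for $0<i<n$, and
\[U_0=\Spec k[x,y]/(xy,x^\alpha),\qquad U_n=\Spec k[x,y]/(xy,y^\beta).\]
For $1\le i\le n$ glue $U_{i-1}$ to $U_i$ along $C_i^\times=\Spec k[t_i,t_i^{-1}]$, where $t_i=y$ on $U_{i-1}$ and $t_i^{-1}=x$ on $U_i$. We call the resulting scheme a \emph{chain}.
\end{defn}

The components of a chain are the closures $C_i\cong\Pk$ of the $C_i^\times$, and consecutive ones meet in a node. The chain is reduced exactly when $\alpha=\beta=1$.

\begin{setup}
In this section and the next, $X$ is a chain.
\end{setup}

A \emph{string} $\sigma$ is an interval of $\Z$ whose edges $(l,l+1)$ are labelled by $x$ or $y$. The $k[x,y]/(xy)$-module $M(\sigma)$ has a basis $v_l$ indexed by the interval. We set $xv_{l+1}=v_l$ if $(l,l+1)$ is labelled $x$, and $yv_l=v_{l+1}$ if it is labelled $y$. All other products $xv_l$, $yv_l$ are zero.

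We use the following classification; see \cite[Theorems 1.1, 1.2]{CB2} and the history given there. \emph{Every coherent sheaf on $U_i$ is a direct sum of a sheaf of finite length and of modules $M(\sigma)$, where $\sigma$ is ${}^\infty x\,u$, $u\,y^\infty$ or ${}^\infty x\,u\,y^\infty$ with $u$ finite. These modules $M(\sigma)$ are indecomposable.}

\begin{defn}
A \emph{word} consists of indices $1\le a\le b\le n$ and an expression
\[w=u_{a-1}\,[d_a]\,u_a\,[d_{a+1}]\cdots[d_b]\,u_b,\]
where $d_i\in\Z$ and the $u_i$ are possibly empty sequences of letters $x,y$, such that:
\begin{itemize}
\item $u_a,\dots,u_{b-1}$ are finite, while $u_{a-1}$ may be infinite to the left and $u_b$ may be infinite to the right;
\item no bracket is immediately followed by $x$ or immediately preceded by $y$;
\item $u_0$ does not contain $x^\alpha$, and $u_n$ does not contain $y^\beta$.
\end{itemize}
We call $[d_i]$ the \emph{bracket at $i$}. A word is \emph{finite} if all the $u_i$ are. The set of words is denoted by $\W$.
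\end{defn}

A finite word $w$ defines a coherent sheaf $\mc S(w)$ as follows. For $a-1\le i\le b$, let $\sigma_i$ be $u_i$, preceded by ${}^\infty x$ if $i\ge a$ and followed by $y^\infty$ if $i<b$. Take $M(\sigma_i)$ on $U_i$, and zero on the remaining charts. For $a\le i\le b$, let $e_i^-\in M(\sigma_{i-1})$ be the basis vector at the right end of $u_{i-1}$, and $e_i^+\in M(\sigma_i)$ the one at the left end of $u_i$. Each is a free generator over $C_i^\times$, and we glue by $e_i^+=t_i^{d_i}e_i^-$.

The sheaf $\mc S(w)$ is indecomposable, since the $M(\sigma_i)$ are and consecutive ones overlap non-trivially. For example, $\mc S([d_1]\cdots[d_n])$ is the line bundle of multidegree $(d_1,\dots,d_n)$ on $X_{\mathrm{red}}$.

We now cut words in two. Let $\RR_i$ be the set of final segments $\rho=[m]u_i\cdots u_b$ of words, starting with the bracket at $i$. Let $\LL_i$ be the set of initial segments $\lambda=u_{a-1}\cdots u_{i-1}[m']$, ending with the bracket at $i$. The word $\lambda\rho$ is formed by merging $[m'][m]$ into $[m'+m]$. We write $\rho+j$ and $\lambda+j$ for the results of adding $j$ to $m$ and to $m'$.

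\begin{defn}
For $\rho=[m]u_i\cdots u_b\in\RR_i$, let $\sigma(\rho)$ be the string ${}^\infty x\,u_i$ if $b=i$, and ${}^\infty x\,u_i\,y^\infty$ if $b>i$, placed so that $u_i$ starts at the vertex $m$. The \emph{tail} of $\rho$ is $[d_{i+1}]\cdots u_b\in\RR_{i+1}$ if $b>i$, and a symbol $\infty$ if $b=i$.

We order $\RR_i$ totally, by descending induction on $i$. First compare the strings $\sigma(\rho)$ lexicographically from the left, with
\[y<\text{end of string}<x.\]
If they are equal, compare the tails, with $\infty$ largest. The order on $\LL_i$ is the mirror image: read from the right and exchange $x$ with $y$.
\end{defn}

In particular, a larger $m$ gives a larger $\rho$. For $j\geq1$ define the finite \emph{truncation} $\rho_j$ as follows. If $\rho$ is finite, then $\rho_j=\rho$. If $u_b$ contains infinitely many letters $x$, cut it just before the $j$-th one. Otherwise $u_b=uy^\infty$ with $u$ not ending in $y$; then $b<n$, and we replace $u_b$ by $u[j]$. The $\rho_j$ form an ascending sequence with supremum $\rho$. We define $\lambda_j$ symmetrically. If $w=\lambda\rho$, then $w_j=\lambda_j\rho_j$ does not depend on where or how $w$ was cut.

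The next two lemmas have mirror images for $\LL_i$.

\begin{lemma}\label{cuts}
The map $\rho\mapsto\{\rho'\le\rho:\rho'\text{ finite}\}$ is a bijection from $\RR_i$ to the set of non-empty proper initial segments of the chain of finite elements of $\RR_i$. If $\rho'\le\rho$ and $\rho'$ is finite, then $\rho'\le\rho_j$ for large $j$.
\end{lemma}
\begin{proof}
Injectivity and the last claim follow from $\rho=\sup\rho_j$.

Every non-empty subset of $\RR_i$ which is bounded above has a supremum. Indeed, the supremum $\sigma$ of its strings is found from left to right, by always choosing the largest symbol occurring among the strings that agree with $\sigma$ so far. If $\sigma$ does not end in $y^\infty$, it determines a unique element of $\RR_i$. If it does, it is attained, and we take the supremum of the corresponding tails. This is $\infty$ or exists by induction.

Every finite $\rho$ has an immediate predecessor in $\RR_i$. If $b>i$, replace the tail by its predecessor. If $b=i$, the predecessor has string $\sigma(\rho)yx^\infty$, provided that this is allowed. Otherwise $i=n$ and $\sigma(\rho)=\sigma'xy^{\beta-1}$, and the predecessor has string $\sigma'$.

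Now let $I$ be a non-empty proper initial segment, and $\rho=\sup I$. Then $I$ contains every finite element below $\rho$. If $\rho$ is finite, it has a predecessor, so $\rho\in I$ too.
\end{proof}

A finite $\rho=[m]u_i\cdots u_b$ defines, by the gluing above, a sheaf $\mc S(\rho)$ on $X_i=U_i\cup\dots\cup U_n$. We give it the generator $e_\rho=t_i^{-m}e_i^+$ over $C_i^\times$. Thus $\mc S(\rho+j)=\mc S(\rho)$ and $e_{\rho+j}=t_i^{-j}e_\rho$. Similarly we have $\mc S(\lambda)$ on $U_0\cup\dots\cup U_{i-1}$, with $e_\lambda=t_i^{m'}e_i^-$. The sheaf $\mc S(\lambda\rho)$ is obtained by identifying $e_\lambda$ with $e_\rho$.

\begin{lemma}\label{maps}
Let $\rho,\rho'\in\RR_i$ be finite, with strings $\sigma,\sigma'$ and tails $\tau,\tau'$.
\begin{enumerate}
\item For $\rho\le\rho'$ there are maps $\varphi_{\rho,\rho'}\colon\mc S(\rho)\to\mc S(\rho')$ sending $e_\rho$ to $e_{\rho'}$, with $\varphi_{\rho,\rho}=1$, $\varphi_{\rho',\rho''}\varphi_{\rho,\rho'}=\varphi_{\rho,\rho''}$ and $\varphi_{\rho+j,\rho'+j}=\varphi_{\rho,\rho'}$.
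\item Let $f\colon\mc S(\rho)\to\mc S(\rho')$ satisfy $f(e_\rho)=\sum c_jt_i^je_{\rho'}$. If $c_j\ne0$, then $\rho+j\le\rho'$.
\item If in \textup{(2)} we have $\sigma=\sigma'$ and $\tau,\tau'\ne\infty$, then $c_0$ is also the constant term of $f(e_\tau)/e_{\tau'}\in k[t_{i+1},t_{i+1}^{-1}]$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use descending induction on $i$.

(1) Suppose that $\sigma<\sigma'$, the first difference being at the edge $(l,l+1)$. Send $v_s$ to $v'_s$ for $s\le l$ and to $0$ for $s>l$. This is a homomorphism, because the edge is not labelled $x$ in $\sigma$ and is not labelled $y$ in $\sigma'$. It extends by zero to the later charts. If $\sigma=\sigma'$, take the identity on $U_i$, and $\varphi_{\tau,\tau'}$ on $X_{i+1}$ when $\tau\neq\infty$. The rule for composition holds because, for $\sigma\le\sigma'\le\sigma''$, the first difference between $\sigma$ and $\sigma''$ is the earlier of the other two first differences. The other rules are clear.

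(2), (3) Let $\gamma_l$ be the coefficient of $v'_l$ in $f(v_l)$. Then $\gamma_l=c_0$ for $l\ll0$. If the edge $(l,l+1)$ has the same label in both strings, then $\gamma_l=\gamma_{l+1}$. This proves (3), since there $\gamma_l$ is the stated constant term for $l\gg0$.

For (2), we may shift $\rho$ and assume $j=0$. Suppose that $\sigma>\sigma'$, with first difference at $(l,l+1)$, so that $\gamma_l=c_0\neq0$. If $\sigma$ has $x$ there, then $f(v_l)\in xM(\sigma')$, which forces $\gamma_l=0$. Otherwise $\sigma$ ends and $\sigma'$ has $y$, and $yf(v_l)=0$ forces $\gamma_l=0$. Hence $\sigma\le\sigma'$. If $\sigma=\sigma'$, then $\tau=\tau'=\infty$, or $\tau\le\tau'$ by (3) and induction.
\end{proof}

Combining the lemma with its mirror image, we find that the maps $\mc S(\lambda\rho)\to\mc S(\lambda'\rho')$ restrict on $C_i^\times$ to exactly the span of
\begin{equation}\label{span}
\{\,t_i^j:\ \lambda-j\le\lambda'\text{ and }\rho+j\le\rho'\,\}.
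\end{equation}

\begin{prop}[cf.\ \cite{BD}]\label{coherent}
Every indecomposable coherent sheaf on $X$ has finite length or is isomorphic to $\mc S(w)$ for a finite word $w$.
\end{prop}
\begin{proof}
Let $\mc F$ be coherent. Its torsion at a point of $C_i^\times$ is a direct summand, so we may assume that $\mc F$ is free on each $C_i^\times$. We show by descending induction that $\mc F|_{X_i}$ is a direct sum of a sheaf of finite length and restrictions of sheaves $\mc S(w)$. For $i=n$ this is the local classification, and $X_0=X$.

To pass from $i$ to $i-1$, use the induction hypothesis and the local classification to write
\[\mc F|_{X_i}=\mc F'\oplus\bigoplus_{s=1}^r\mc S(\rho_s),\qquad
\mc F|_{U_{i-1}}=\mc F''\oplus\bigoplus_{s=1}^r\mc S(\lambda_s)|_{U_{i-1}},\]
where $\mc F'$ and $\mc F''$ vanish on $C_i^\times$. These two extend by zero to summands of the required form. The rest is glued by a matrix $g\in\mathrm{GL}_r(k[t,t^{-1}])$, where $t=t_i$.

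Shift the $\rho_s$ and $\lambda_s$ so that their brackets at $i$ are $[0]$, and number each family in ascending order. Let $B_\pm$ be the group of matrices in $\mathrm{GL}_r(k[t^{\pm1}])$ which are lower triangular modulo $t^{\pm1}$; here $k[t^{+1}]=k[t]$ and $k[t^{-1}]$ are polynomial rings. We have $\rho_s+j\le\rho_{s'}$ whenever $j<0$, or $j=0$ and $s\le s'$. By Lemma \ref{maps}(1), the action of $B_-$ over $C_i^\times$ therefore extends to an action on $\bigoplus\mc S(\rho_s)$. Likewise $B_+$ acts on $\bigoplus\mc S(\lambda_s)$.

By the Birkhoff decomposition \cite[\S\S6.3, 6.12]{AB}, the double coset $B_-gB_+$ contains a monomial matrix. (The choice of upper or lower triangular matrices is irrelevant, as these are conjugate by a permutation.) Gluing by a monomial matrix gives a direct sum of restrictions of sheaves $\mc S(\lambda_s(\rho_{s'}+j))$.
\end{proof}

\section{Purity over a chain}

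Give $\RR_i$ the topology with basis the half-open intervals $[\rho,\rho')$, where $\rho$ and $\rho'$ are finite, and do the same for $\LL_i$. Call a subset of $\W$ open if its preimage under $\LL_i\times\RR_i\to\W$ is open for every $i$. A \emph{box at $i$} is a set
\[B=[\lambda,\lambda+1)\times[\rho,\rho+1)\subseteq\LL_i\times\RR_i\]
with $\lambda,\rho$ finite. The boxes form an open cover of $\LL_i\times\RR_i$. Each box maps injectively to $\W$, so we also regard its elements as words. We order a box coordinatewise.

Let $\pi\colon X\to C_i$ be the retraction which collapses the rest of $X$ to the points $0$ and $\infty$, and write $\mc F(j)=\mc F\otimes\pi^*\mc O(j)$. The homogeneous coordinates of $C_i$ give a locally split exact sequence
\begin{equation}\label{koszul}
0\to\mc F\to\mc F(1)^2\to\mc F(2)\to0.
\end{equation}
For a box $B$ as above, take $\mc F=\mc S(\lambda\rho)$ and define the coherent functor
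\[\Psi_B=\coker\bigl(\Hom(\mc F(1)^2,-)\to\Hom(\mc F,-)\bigr).\]

\begin{lemma}\label{cover}
The space $\Zo(X)$ is the union of the open sets $(\Psi_B)$.
\end{lemma}
\begin{proof}
The sequence \eqref{koszul} is g-pure, so $\Psi_B$ vanishes on g-pure-injectives.

Let $\mc N\in\Zo(X)$. By Corollary \ref{curves}(3), there is a non-zero map $g\colon\mc N\to\mc O_{C_i}(m)$ for some $i$ and $m$. Choose a line bundle $\mc L$ on $X$ and a map $\mc L\to\mc N$ whose composite with $g$ is non-zero. We have $\Hom(\mc L(j),\mc O_{C_i}(m))=0$ for $j\gg0$. So there is a largest $j$ admitting $f\colon\mc L(j)\to\mc N$ with $gf\ne0$, and this $f$ does not factor through $\mc L(j+1)^2$. By Proposition \ref{coherent}, $\mc L(j)\cong\mc S(\lambda\rho)$ for some finite $\lambda\in\LL_i$ and $\rho\in\RR_i$. For the corresponding box, $\Psi_B(\mc N)\ne0$.
\end{proof}

\begin{lemma}\label{thin}
Let $B$ be a box at $i$. Then $\Psi_B$ vanishes on sheaves of finite length, and $\Psi_B(\mc S(w))$ has dimension $1$ if $w\in B$ and $0$ otherwise.

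For finite $w,w'\in B$, every map $\mc S(w)\to\mc S(w')$ is a scalar over $C_i^\times$, and it is non-zero on $\Psi_B$ exactly when this scalar is non-zero. A map with non-zero scalar exists if and only if $w\le w'$.
\end{lemma}
\begin{proof}
For $\mc M$ coherent, put $\mc E=\pi_*\HOM(\mc F,\mc M)$, a coherent sheaf on $\Pk$. By the projection formula,
\[\Psi_B(\mc M)=\coker\bigl(\Hh^0(\mc E(-1))^2\to\Hh^0(\mc E)\bigr).\]
This cokernel is $k$ for $\mc E=\mc O$, and is zero for all other line bundles and for torsion sheaves. If $\mc M$ has finite length, or $\mc M=\mc S(w)$ and $w$ has no bracket at $i$, then $\mc E$ is torsion.

Otherwise, write $w=\lambda'\rho'$ with $\lambda\le\lambda'<\lambda+1$. Now $\mc E$ has rank one. So $\Psi_B(\mc S(w))\ne0$ exactly when the restriction of $\Hom(\mc F,\mc S(w))$ to $C_i^\times$ is one-dimensional, and then $\Psi_B(\mc S(w))$ is this restriction. By \eqref{span}, it is spanned by the $t_i^j$ with $j\ge0$ and $\rho+j\le\rho'$. It is one-dimensional exactly when $\rho\le\rho'<\rho+1$, and then it consists of the scalars. The claims about maps follow from this and \eqref{span}.
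\end{proof}

\begin{prop}\label{chart}
For every box $B$, there is a homeomorphism $B\to(\Psi_B)$ which sends each finite word $w$ to $\mc S(w)$. These spaces are compact, Hausdorff and totally disconnected.
\end{prop}
\begin{proof}
Put $\Psi=\Psi_B$, and let $\Theta\subseteq\Psi$ be coherent. The open sets $(\Theta)$ and $(\Psi/\Theta)$ cover $(\Psi)$. By Proposition \ref{coherent} and Lemma \ref{thin}, no coherent point lies in both. As coherent points are dense, the two sets are disjoint. So $(\Theta)$ is open and closed in $(\Psi)$, and $\Theta(\mc N)$ is $0$ or $\Psi(\mc N)$ for every point $\mc N$.

Let $B_0$ be the set of finite words in $B$. For $w\in B_0$, let $\Theta_w\subseteq\Psi$ be the subfunctor generated by $\Psi(\mc S(w))$. It is coherent, and every coherent subfunctor of $\Psi$ is a finite sum of such functors. The map
\[\delta\colon(\Psi)\to2^{B_0},\qquad\mc N\mapsto\{w:\Theta_w(\mc N)\ne0\},\]
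is continuous for the product topology. If $0\ne a\in\Psi(\mc N)$, then $a\in\Theta(\mc N)$ if and only if $\Theta(\mc N)\ne0$, and this is decided by $\delta(\mc N)$. Since $\mc N$ is the hull of $a$, (Z2) shows that $\delta$ is injective. By (Z1) and density, $\delta$ is a homeomorphism onto the closure of the set of all $\delta(\mc S(w))$.

By Lemma \ref{thin}, $\delta(\mc S(w))=\{w'\in B_0:w'\le w\}$. Now $B_0$ is a product of two chains with least elements. So the closure of these sets consists of the products $I\times J$ of non-empty initial segments of the two chains. By Lemma \ref{cuts}, these products correspond bijectively to the elements of $B$. On both sides, the topology is generated by the conditions $w'\le w$, for $w'\in B_0$, and their negations.
\end{proof}

It remains to glue these charts.

\begin{thm}\label{main}
Let $X$ be a chain over any field. There is a homeomorphism
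\[\W\to\Zo(X),\qquad w\mapsto\mc N(w),\]
with $\mc N(w)=\mc S(w)$ for finite $w$. Thus every indecomposable c-pure-injective quasicoherent sheaf is either g-pure-injective or isomorphic to $\mc N(w)$ for a unique word $w$. The sheaf $\mc N(w)$ is coherent if and only if $w$ is finite.
\end{thm}
\begin{proof}
Choose a box $B$ containing $w$, and let $\mc N(w)$ be the point given by Proposition \ref{chart}. By Lemma \ref{cuts}, the truncations $w_j$ eventually lie in $B$ and converge to $w$. So $\mc N(w)$ is the unique limit of the $\mc S(w_j)$ in $(\Psi_B)$.

\emph{Independence of the box.} Let $B$ and $B'$ be boxes at $i\le i'$ which contain $w$, giving points $\mc N$ and $\mc N'$. Fix $j$ such that $w_l$ lies in both boxes for all $l\ge j$. Generators of $\Psi_B(\mc S(w_j))$ and $\Psi_{B'}(\mc S(w_j))$ define maps from $H=\Hom(\mc S(w_j),-)$ to $\Psi_B$ and $\Psi_{B'}$. Let $K$ and $K'$ be their kernels.

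By Lemma \ref{thin}, a map $\mc S(w_j)\to\mc S(w_l)$ is a scalar over $C_i^\times$ and over $C_{i'}^\times$. The two words agree from the bracket at $i$ to the bracket at $i'$, so the scalars are equal by Lemma \ref{maps}(3). Hence $K(\mc S(w_l))=K'(\mc S(w_l))$, and this is a proper subspace of $H(\mc S(w_l))$ because $w_j\le w_l$.

So $\Theta=H/(K+K')$ is a subquotient of both $\Psi_B$ and $\Psi_{B'}$, and it is non-zero on $\mc S(w_l)$ for all $l\geq j$. The set $(\Theta)$ is quasicompact, hence closed in the Hausdorff space $(\Psi_B)$. Therefore $\mc N\in(\Theta)\subseteq(\Psi_{B'})$, and $\mc N=\mc N'$ by uniqueness of limits in $(\Psi_{B'})$.

\emph{Injectivity.} Suppose that $\mc N(w')=\mc N(w)$, with $w$ in the box $B=[\lambda,\lambda+1)\times[\rho,\rho+1)$ at $i$. The $\mc S(w'_j)$ converge to a point of the open set $(\Psi_B)$, so $w'_j\in B$ for large $j$ by Lemma \ref{thin}. The brackets at $i$ of the words in $B$ are bounded. So $w'$ has a bracket at $i$, since otherwise that of $w'_j$ would be absent or equal to $[j]$.

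Write $w'=\lambda'\rho'$ with $\lambda\le\lambda'<\lambda+1$. For large $j$ we have $\lambda\le\lambda'_j<\lambda+1$, and hence $\rho\le\rho'_j<\rho+1$. Lemma \ref{cuts} gives $\rho\le\rho'<\rho+1$. Thus $w'\in B$, and $w'=w$ by Proposition \ref{chart}.

The map is surjective by Lemma \ref{cover}. A subset of $\Zo(X)$ is open if and only if it meets every $(\Psi_B)$ in an open set, that is, if and only if its preimage in every box is open. So the map is a homeomorphism. The last claim follows from injectivity and Proposition \ref{coherent}.
\end{proof}

\begin{remark}
The maps of Lemma \ref{maps}(1) make the $\mc S(w_j)$ into a direct system. The value of $\Psi_B$ on its limit is $k$, and a generator lies in the same coherent subfunctors as a non-zero element of $\Psi_B(\mc N(w))$. So $\mc N(w)$ is the hull of this generator in the c-pure-injective envelope of $\varinjlim\mc S(w_j)$.
\end{remark}

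\begin{exmpl}\label{examples}
For $X=\Pk$ the only words are the $[d]$, and $\W$ is discrete. This recovers \cite[Theorem 5.5]{PS}, without using the Kronecker algebra.

Every other chain has exactly $2^{\aleph_0}$ words. Indeed, up to symmetry, some bracket can be followed by any infinite concatenation of the blocks $yx$ and $yxx$.

For two lines meeting in a node, the line bundles of bidegree $(d,e)$ converge to $\mc O_{C_1}(d-1)$ as $e\to-\infty$, and to the non-coherent sheaf $\mc N([d]y^\infty)$ as $e\to+\infty$. So a coherent point need not be isolated.
\end{exmpl}

\section{Purity over other proper schemes}

\begin{setup}
From now on $k$ is algebraically closed, and $X$ is connected, proper and of positive dimension. A functor is \emph{definable} if it commutes with products and direct limits.
\end{setup}

We shall embed Ziegler spectra of algebras in $\Zo(X)$. The following lemma adapts Prest's argument for representation embeddings \cite{P2}.

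\begin{lemma}\label{embedding}
Let $A$ be a $k$-algebra and $G\colon A\text{\rm-Mod}\to\QCoh(X)$ a definable functor, with $GV\notin\DX$ for $V\ne0$. Suppose that to each $h\colon GV\to GV'$ is assigned an $A$-linear map $\bar h\colon V\to V'$, compatibly with sums and composition, such that $\overline{Gf}=f$. Suppose also that every idempotent $e$ with $\bar e=0$ has image in $\DX$. Then $\Zg(A)$ is homeomorphic to a subspace of $\Zo(X)$.
\end{lemma}
\begin{proof}
Let $V\in\Zg(A)$. Then $GV$ is c-pure-injective \cite[Corollary 18.2.5]{P}. As $V$ is indecomposable, in any finite direct sum decomposition of $GV$ all summands but one lie in $\DX$. Choose a coherent $\Psi$ vanishing on $\DX$ but not on $GV$, and let $\mc N_V$ be the hull of a non-zero element of $\Psi(GV)$. By minimality, $\mc N_V$ has no non-zero summand in $\DX$. Hence it is indecomposable, its complement lies in $\DX$, and the projection $e_V$ onto it satisfies $\bar e_V=1$.

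Let $V^*$ be a reduced product of points $V_j$, and let $\mc N^*$ be the corresponding reduced product of the $\mc N_{V_j}$. Then $GV^*$ is the direct sum of $\mc N^*$ and an object of $\DX$. If $V$ is a summand of $V^*$, then $\mc N_V$ is a summand of $\mc N^*$, because its endomorphism ring is local. Conversely, if $\mc N_V$ is a summand of $\mc N^*$, then $e_V$ factors through $GV^*$, so $1_V$ factors through $V^*$. A one-element family shows that $V\mapsto\mc N_V$ is injective. By (Z3), it is a topological embedding.
\end{proof}

By a \emph{cycle} we mean a nodal plane cubic, or a reduced curve formed by $n\geq2$ projective lines glued cyclically at nodes. The functor in the next proof is the familiar twist by the structure sheaf; cf.\ \cite{BK}.

\begin{prop}\label{genus-one}
If $X$ is a smooth curve of genus one or a cycle, then $\Zg(A)$ embeds in $\Zo(X)$ for every affine open set $U=\Spec A$ of $X$.
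\end{prop}
\begin{proof}
Define $G$ by the exact sequence
\[0\to GV\to V\otimes_k\mc O_X\to\iota_{U,*}V\to0;\]
the evaluation map is onto because $X$ is separated. As a kernel of a map of definable functors, $G$ is definable. The evaluation map is bijective on $\Hh^0$, and $\Hh^1(X,\iota_{U,*}V)=0$. So $GV\to V\otimes\mc O_X$ is bijective on $\Hh^1$.

Since $\omega\cong\mc O_X$, \eqref{duality} shows that every map $GV\to GV'$ is the restriction of $f\otimes1$ for a unique linear $f\colon V\to V'$. The induced map $\iota_{U,*}V\to\iota_{U,*}V'$ is $f$ on global sections, so $f$ is $A$-linear. Thus $G$ is fully faithful. For $V\ne0$, the sheaf $GV$ maps onto a non-zero subsheaf of $\mc O_X$, so $GV\notin\DX$ by Corollary \ref{curves}(2). Now apply Lemma \ref{embedding}.
\end{proof}

For the remaining cases let $A=k\langle\xi,\eta\rangle$. To an $A$-module $V$ attach the graded space $P=P_1\oplus\dots\oplus P_5=V^5$ and its subspace
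\[K=\{(v,\,v',\,v+v',\,v+\xi v',\,v+\eta v'):v,v'\in V\}.\]
This is the classical five subspace construction. A graded linear map $P\to P'$ sends $K$ into $K'$ if and only if its five components are equal and $A$-linear. So to define $\bar h$, it suffices to obtain such a map from $h$.

As vector spaces, $K\cong V^2$ and $P/K\cong V^3$ naturally. Hence each functor $G$ below fits into a natural exact sequence
\[0\to V\otimes_k\mc F'\to GV\to V\otimes_k\mc F''\to0\]
on a one-dimensional closed subscheme, with $\mc F',\mc F''$ coherent and $\mc F''$ of one-dimensional support. So $GV\notin\DX$ for $V\ne0$, by Corollary \ref{curves}(2). Such a $G$ commutes with direct limits. It also commutes with products: for coherent $\mc E$ and $\mc F$, the functors $\Ext^s(\mc E,V\otimes\mc F)=V\otimes\Ext^s(\mc E,\mc F)$ commute with products in $V$, and so does $\Hom(\mc E,GV)$ by the five lemma.

If $C\ne X$ is an integral curve in $X$ with ideal $\mc I$, then $\mc I/\mc I^2\ne0$. Otherwise $C$ would be an open and closed subscheme of $X$.

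\begin{lemma}\label{wild-genus}
If $X$ contains an integral curve $C$ of arithmetic genus at least two, or one of arithmetic genus one with $C\ne X$, then $\Zg(A)$ embeds in $\Zo(X)$.
\end{lemma}
\begin{proof}
Take pairwise non-isomorphic line bundles $\mc F_1,\dots,\mc F_5$ of degree zero on $C$. In the first case, let $Y=C$ and let $\mc F_0$ be a sixth one. In the second case, let $\mc F_0=k(p)$ be a simple quotient of $\mc I/\mc I^2$, and let $Y$ be defined by the kernel of $\mc I\to k(p)$.

Then $\End\mc F_i=k$ for all $i$, and $\Hom(\mc F_i,\mc F_j)=0$ for $j\ge1$ and $i\ne j$. Moreover $\Ext^1_Y(\mc F_j,\mc F_0)\ne0$ for $j\ge1$. In the first case this is Riemann--Roch. In the second it holds because $0\to k(p)\to\mc O_Y\to\mc O_C\to0$ does not split at $p$.

Choose non-split extensions $\epsilon_j$ of $\mc F_j$ by $\mc F_0$. Let $GV$ be the pushout of $\bigoplus P_j\otimes\epsilon_j$ along $P\otimes\mc F_0\to(P/K)\otimes\mc F_0$. A map $h\colon GV\to GV'$ induces a graded map $P\to P'$ and a map $P/K\to P'/K'$. They are compatible with the projections, because $h$ respects the extension classes and $\epsilon_j\ne0$. This defines $\bar h$. An endomorphism with $\bar h=0$ has square zero, so Lemma \ref{embedding} applies.
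\end{proof}

\begin{lemma}\label{wild-line}
Suppose that $X$ contains a curve $C\cong\Pk$ such that $\mc I/\mc I^2$ has one of the following quotients $\mc T$, where $p,q,r$ are distinct points:
\[\text{\rm(a)}\ k(p)\oplus k(q)\oplus k(r),\qquad\text{\rm(b)}\ k(p)^2,\qquad\text{\rm(c)}\ \mc O_C/\mathfrak m_p^2.\]
Then $\Zg(A)$ embeds in $\Zo(X)$. The same holds if $X$ is the cuspidal cubic.
\end{lemma}
\begin{proof}
The kernel of $\mc I\to\mc T$ defines a square-zero extension $Y$ of $C$ by $\mc T$. As $C$ is smooth and $\mc T$ has finite length, $\mc O_Y\cong\mc O_C\oplus\mc T$. Let $E$ be a vector space, $W$ a torsion $\mc O_C$-module with finite support, and $\phi\colon E\otimes\mc T\to W$ an $\mc O_C$-linear map. Then $(E\otimes\mc O_C)\oplus W$ is an $\mc O_Y$-module, where $\mc T$ acts on the first summand through $\phi$ and kills the second. This will be $GV$, for suitable $E$, $W$ and $\phi$.

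A map $h$ between two such modules induces a linear map $f\colon E\to E'$ and an $\mc O_C$-linear map $g\colon W\to W'$, with $g\phi=\phi'(f\otimes1)$. In each case we define $\bar h$ from $(f,g)$, so that for endomorphisms $\bar h=0$ implies $f^2=0$. An idempotent $e$ with $\bar e=0$ then has image inside $W$, and this image lies in $\DX$ by Corollary \ref{curves}(1). So Lemma \ref{embedding} will apply. We write $t$ for a local parameter.

(a) Take $E=P$. At $p$, embed $P$ as the socle of $W_p=\bigoplus P_j\otimes k[t]/(t^j)$. At $q$, embed it as the socle of $W_q=\bigoplus P_j\otimes k[t]/(t^{6-j})$. At $r$, take the projection to $W_r=P/K$. The preimages of the $t^sW_p$ and $t^sW_q$ are the flags $\bigoplus_{l\ge j}P_l$ and $\bigoplus_{l\le j}P_l$. So $f$ is graded and sends $K$ into $K'$.

(b) Take $E=P$, and let $\theta$ act on the $P_j$ by five distinct scalars. Put $W=P\oplus\bigl((P/K)\otimes k[t]/(t^2)\bigr)$, with $tP=0$. Let the two components of $\phi$ be $\phi_1(u)=(u,0)$ and $\phi_2(u)=(\theta u,(u+K)\otimes t)$. Then $\phi_2(u)-\phi_1(u')$ lies in $tW$ if and only if $u'=\theta u$, and it vanishes if and only if also $u\in K$. So $f$ commutes with $\theta$, hence is graded, and it sends $K$ into $K'$.

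(c) Here $\phi$ is a linear map $E\to W$ with $t^2\phi=0$. Put
\[W=\bigoplus_{j=1}^5P_j\otimes\bigl(k[t]/(t^{j+1})\oplus k[t]/(t^{14-j})\bigr),\qquad\zeta(u)=u\otimes(t^j,t^{12-j})\quad(u\in P_j).\]
Take $E=P\oplus K$ and the injective map $\phi(u,u')=\zeta(u)+t\zeta(u')$. The submodule $Z=\zeta(P)\oplus t\zeta(P)$ is generated by $\phi(E)$, so $g(Z)\subseteq Z'$. Thus $g$ induces a map $\gamma\colon P\cong Z/tZ\to P'$, and $g(t\zeta(u))=t\zeta'(\gamma u)$.

For $1\le j\le5$, the image of $Z\cap t^jW$ in $P$ is $\bigoplus_{l\ge j}P_l$. Also, $t\zeta(u)\in t^{13-j}W$ if and only if $u\in\bigoplus_{l\le j}P_l$, and $t\zeta(u)\in\phi(E)$ if and only if $u\in K$. So $\gamma$ is graded and sends $K$ into $K'$, which defines $\bar h$. For an endomorphism with $\gamma=0$, we get $g^2(Z)=0$, and so $f^2=0$.

Finally, let $X$ be the cuspidal cubic, with normalization $\nu$ and affine chart $\Spec k[t^2,t^3]$. On this chart, take the module with generators $e_0,e_1$ and the single relation $t^3e_0=t^2e_1$. It maps onto $k[t]$ by $e_0\mapsto1$, $e_1\mapsto t$, with one-dimensional kernel spanned by $z=t^3e_1-t^4e_0$. This gives an extension $\epsilon$ of $\nu_*\mc O_{\Pk}$ by $kz$.

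Take $E,W,\phi$ from (c). Lengthen each cyclic summand of $W$ by two, to obtain a $k[t]$-module $\widetilde W$ with $t^2\widetilde W=W$. Let $GV$ be the pushout of $E\otimes\epsilon$ along $\phi\colon E\otimes kz\to\widetilde W$. A map $h\colon GV\to GV'$ induces $f\colon E\to E'$ and a $k[t^2,t^3]$-linear map $\widetilde W\to\widetilde W'$. The latter restricts to a $k[t]$-linear map $g\colon W\to W'$. For $v\in E$, write $h(v\otimes e_s)=f(v)\otimes e_s+w_s$ with $w_s\in\widetilde W'$. The relation gives $t^3w_0=t^2w_1$, so
\[g\phi(v)=\phi'f(v)+t^3w_1-t^4w_0=\phi'f(v).\]
We conclude as in (c).
\end{proof}

\begin{thm}\label{trichotomy}
Let $X$ be a connected proper scheme of positive dimension over an algebraically closed field $k$.
\begin{enumerate}
\item If $X$ is a chain, then $\Zo(X)\cong\W$.
\item If $X$ is a smooth curve of genus one or a cycle, then $\Zo(X)$ contains a homeomorphic copy of $\Zg(\mc O_X(U))$ for every affine open $U\subseteq X$.
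\item In every other case, $\Zo(X)$ contains a homeomorphic copy of $\Zg(k\langle\xi,\eta\rangle)$.
\end{enumerate}
\end{thm}
\begin{proof}
Parts (1) and (2) are Theorem \ref{main} and Proposition \ref{genus-one}. For (3), assume that neither Lemma \ref{wild-genus} nor Lemma \ref{wild-line} applies. We show that $X$ is as in (1) or (2).

If $X$ contains an integral curve of positive arithmetic genus, then the genus is one and the curve equals $X$. So $X$ is a plane cubic, and it is smooth or nodal.

Otherwise every integral curve $C\subseteq X$ is a projective line, and $\mc I/\mc I^2$ is a quotient of $k(p)\oplus k(q)$ with $p\ne q$. Near a point of $C$ where $\mc I/\mc I^2$ vanishes, $X$ coincides with $C$. At a point $p$ where it does not, Nakayama's lemma gives $\mc I_p=(y)$. The maximal ideal is then $(x,y)$ for some $x$, and $xy=cy^2$ for some $c\in\mc O_{X,p}$. Replacing $x$ by $x-cy$, we get $xy=0$. So the completed local ring is $k[\![x,y]\!]/(xy)$ or $k[\![x,y]\!]/(xy,y^\beta)$.

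Every closed point of $X$ lies on an integral curve. Hence $X$ is obtained by gluing projective lines transversally to each other and to schemes $\Spec k[y]/(y^\beta)$, with at most two gluing points on each line. Being connected, $X$ is a chain or a cycle.
\end{proof}

For a cycle, part (2) shows that a list of the points of $\Zo(X)$ would have to include the indecomposable pure-injective modules over all the Gelfand--Ponomarev algebras $k[x,y]/(xy,x^m,y^m)$. We make no attempt at such a list.

\begin{cor}\label{sharp}
For $X$ as in Theorem \ref{trichotomy}, the following are equivalent:
\begin{enumerate}
\item $X$ is a chain;
\item $\Zo(X)$ is covered by compact Hausdorff open sets;
\item $\Zo(X)$ is a $T_1$ space.
\end{enumerate}
Moreover, every indecomposable c-pure-injective quasicoherent sheaf on $X$ is g-pure-injective or coherent if and only if $X\cong\Pk$.
\end{cor}
\begin{proof}
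(1) $\Rightarrow$ (2) follows from Lemma \ref{cover} and Proposition \ref{chart}, and (2) $\Rightarrow$ (3) is clear.

(3) $\Rightarrow$ (1): If $X$ is not a chain, then $\Zo(X)$ contains the Ziegler spectrum of a smooth affine curve. In case (3) of the theorem, use the quotient $k[\xi]$ of $k\langle\xi,\eta\rangle$. This spectrum is not $T_1$, since the function field lies in the closure of every Pr\"ufer module \cite[5.2.1]{P}.

Coherent points are closed. So if all points of $\Zo(X)$ are coherent, then $X$ is a chain, and by Theorem \ref{main} it has no infinite words. By Example \ref{examples}, this happens exactly for $X=\Pk$.
\end{proof}

\end{document}
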